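# Bohmian measures solve the kinetic Bohmian equation: a proof without trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markowich, Paul and Sparber proved that the Bohmian measure of a Schrödinger wave function, with potential in $C^1_b$ and initial datum in $H^3$, is a weak solution of a nonlinear Vlasov equation. Their proof rests on the global existence theory for Bohmian trajectories and on a separate estimate of the Bohm force. We prove the full theorem, in every dimension, without either. The zeros of the wave function are handled by applying the fundamental theorem of calculus between them.

## 1. The theorem

Fix $d\ge1$ and $\varepsilon>0$, and let $\psi$ solve

$$
i\varepsilon\,\partial_t\psi=-\frac{\varepsilon^2}{2}\Delta\psi+V\psi,\qquad \psi(0)=\psi_0. \tag{1}
$$

Put $\rho=|\psi|^2$ and $J=\varepsilon\operatorname{Im}(\bar\psi\nabla\psi)$. On the set $\Omega=\{(t,x):\rho(t,x)>0\}$, the velocity and the Bohm potential are

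$$
u=\frac J\rho,\qquad V_B=-\frac{\varepsilon^2}{2}\,\frac{\Delta\sqrt\rho}{\sqrt\rho}.
$$

The *Bohmian measure* is $\beta_t=\rho(t,x)\,\delta(p-u(t,x))$, that is,

$$
\langle\beta_t,f\rangle=\int_{\{\rho(t,\cdot)>0\}}f(x,u(t,x))\,\rho(t,x)\,dx .
$$

The *kinetic Bohmian equation* is

$$
\partial_t\beta+p\cdot\nabla_x\beta-\nabla_x(V+V_B)\cdot\nabla_p\beta=0,\qquad \rho=\int\beta(t,x,dp). \tag{2}
$$

For a test function $\varphi(t,x,p)$, write

$$
L\varphi=\partial_t\varphi+p\cdot\nabla_x\varphi-\nabla_x(V+V_B)\cdot\nabla_p\varphi .
$$

**Theorem.** *Let $V:\mathbb R^d\to\mathbb R$ be bounded and Lipschitz (for instance, $V\in C^1_b$), and let $\psi_0\in H^3(\mathbb R^d)$. Then $\nabla V_B$ is locally integrable on $\mathbb R\times\mathbb R^{2d}$ with respect to $\beta_t(dx,dp)\,dt$. For every $\varphi\in C^1_c(\mathbb R\times\mathbb R^{2d})$,*

$$
\int_{\mathbb R}\langle\beta_t,L\varphi\rangle\,dt=0,
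\qquad
\int_0^\infty\langle\beta_t,L\varphi\rangle\,dt=-\langle\beta_0,\varphi(0,\cdot,\cdot)\rangle . \tag{3}
$$

*Thus $\beta$ solves (2) in $\mathcal D'(\mathbb R\times\mathbb R^{2d})$, and in $\mathcal D'([0,\infty)\times\mathbb R^{2d})$ with initial datum $\beta_0$.*

### Previous work

For $V\in C^1_b$ this is the main theorem of Markowich, Paul and Sparber [1, Theorem 2.1], and (3) is their weak formulation [1, §4.2]. Gangbo, Haskovec, Markowich and Sierra [2] quote this result and study (2) for more general initial data. I know of no proof other than the one in [1]. Besides propagation of $H^3$ regularity and Madelung's equations [3], that proof has three ingredients:

1. The theorem that almost every Bohmian trajectory exists for all time and avoids the zeros of $\psi$, and that the flow transports $\rho$. This is due to Berndl, Dürr, Goldstein, Peruzzi and Zanghì [4], with a simpler proof by Teufel and Tumulka [5].
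2. The lift of this flow to phase space [6, Lemma 2.5], together with a push-forward formula for discontinuous integrands.
3. An estimate of $\operatorname{div}(\nabla\sqrt\rho\otimes\nabla\sqrt\rho)$, proved for $C^2$ wave functions and extended by density, which makes the force term integrable [1, Proposition 3.1, Corollary 3.2, Lemma 4.2].

### What is new

The proof below replaces all three ingredients by one lemma of one-variable calculus. It uses no flow, no approximation argument and no information about the zero set. The Bohm force is never estimated, because its integrability follows from the identity that gives the equation. The proof also works directly at the stated regularity, whereas the flow result in [6] is stated for smooth $V$ and $\psi_0$.

Some of the ideas have precedents. For smooth positive densities, the passage from Euler's equations to a monokinetic Vlasov equation is classical. The compact support of $\varphi$ in $p$ is already used in [1] to absorb a factor $u$. Quantities of the form $\rho\,\varphi(u)$ appear in the renormalized solutions of Lacroix-Violet and Vasseur [7].

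Section 2 is the whole proof. The appendix proves an additional result that the theorem does not need.

## 2. Proof

We use two textbook facts.

**(A)** If $A$ generates a $C_0$-group on a Banach space $X$ and $B$ is bounded on $X$, then $A+B$, with domain $D(A)$, generates a $C_0$-group. Its orbits starting in $D(A)$ belong to $C(\mathbb R;D(A))\cap C^1(\mathbb R;X)$ [8, §§1.2, 3.1].

**(B)** A function in $W^{1,1}_{\rm loc}(\mathbb R^n)$ has a representative that is locally absolutely continuous on almost every line parallel to a coordinate axis. Its ordinary partial derivatives equal its weak ones almost everywhere [9, Theorem 2.1.4].

Throughout, $\partial$ denotes any one of $\partial_t,\partial_1,\dots,\partial_d$.

### Step 1. Regularity

Apply (A) with $X=H^1$, $A=\frac{i\varepsilon}2\Delta$, $D(A)=H^3$ and $B=-iV/\varepsilon$. This gives

$$
\psi\in C(\mathbb R;H^3)\cap C^1(\mathbb R;H^1). \tag{4}
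$$

In particular $\rho$, $J$, $\partial\rho$ and $\partial J$ are locally integrable, since each is a sum of products of two $L^2_{\rm loc}$ functions.

By (B), $\psi$ and $\nabla\psi$ are locally absolutely continuous on almost every coordinate line of $\mathbb R^{1+d}$. By (4), their values at $t=0$ on almost every time line are $\psi_0$ and $\nabla\psi_0$. For each fixed $t$, (B) also applies in $x$ to $\nabla^2\psi$, $\partial_t\psi$ and $V$.

Almost every coordinate line therefore meets $\Omega$ in an open subset of that line. Derivatives on $\Omega$, including those in $V_B$ and $\nabla V_B$, are ordinary partial derivatives along such lines. Everything we differentiate is a function of the quantities just listed that is $C^1$ where $\psi\ne0$, so the chain rule holds almost everywhere on $\Omega$. By Fubini's theorem, these derivatives do not depend on the choice of absolutely continuous representatives.

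### Step 2. Madelung's equations

We recall why, almost everywhere on $\Omega$,

$$
\partial_t\rho+\operatorname{div}J=0,\qquad
\partial_tu+(u\cdot\nabla)u=-\nabla(V+V_B). \tag{5}
$$

For the first equation, multiply (1) by $\bar\psi$ and take imaginary parts.

For the second, put $a=\sqrt\rho$ and $w=\nabla\psi/\psi=\nabla a/a+iu/\varepsilon$. The real part of $\Delta\psi/\psi=\operatorname{div}w+\sum_jw_j^2$ is $\Delta a/a-|u|^2/\varepsilon^2$. Dividing (1) by $\psi$ and taking real parts therefore gives

$$
\varepsilon\operatorname{Im}\frac{\partial_t\psi}{\psi}+\frac{|u|^2}{2}=-(V+V_B).
$$

Now take the gradient. Weak derivatives of $\psi$ commute, so the quotient rule gives $\nabla(\partial\psi/\psi)=\partial w$. Hence the gradient of the first term is $\partial_tu$, and $\nabla u_j=\partial_ju$, so the gradient of the second term is $(u\cdot\nabla)u$. This proves (5).

### Step 3. The zeros produce no boundary terms

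**Lemma.** *Let $\varphi\in C^1_c(\mathbb R\times\mathbb R^{2d})$. Put $G=\rho\,\varphi(t,x,u)$ on $\Omega$ and $G=0$ elsewhere. Then $\partial G\in L^1(\Omega)$ and $\int_\Omega\partial G=0$. On $\Omega_+=\Omega\cap\{t>0\}$,*

$$
\int_{\Omega_+}\partial_jG=0\quad(1\le j\le d),\qquad
\int_{\Omega_+}\partial_tG=-\int_{\mathbb R^d}G(0,x)\,dx .
$$

*Proof.* On $\Omega$ we have $\rho\,\partial u=\partial J-u\,\partial\rho$. Hence

$$
\partial G=\varphi\,\partial\rho+\rho\,\partial\varphi+\nabla_p\varphi\cdot(\partial J-u\,\partial\rho),
$$

where $\varphi$ and its partial derivatives are evaluated at $(t,x,u)$. Since $|p|$ is bounded on the support of $\varphi$,

$$
|\partial G|\le C_\varphi\,\bigl(\rho+|\partial\rho|+|\partial J|\bigr).
$$

Also, $\partial G$ vanishes for $(t,x)$ outside a compact set. Thus $\partial G\in L^1(\Omega)$.

Consider a line $\ell$ in the direction of $\partial$. For almost every such line, $\rho$ is continuous on $\ell$, and on the open set $\Omega\cap\ell$ the function $G$ is locally absolutely continuous with integrable derivative. This open set is a countable union of disjoint open intervals.

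At a finite endpoint of such an interval $\rho$ vanishes, so $G\to0$ there because $|G|\le\|\varphi\|_\infty\rho$. Near an infinite endpoint, $G=0$. Hence $\partial G$ integrates to zero over each interval. Summing over the intervals and integrating over the lines gives $\int_\Omega\partial G=0$.

The same argument applies to the spatial lines in $\{t>0\}$. On a time line, restricting to $t>0$ cuts only the interval containing $t=0$, which then contributes $-G(0,x)$. If no interval contains $t=0$, then $G(0,x)=0$. ∎

### Step 4. Conclusion

Apply the lemma to the test functions $\varphi,p_1\varphi,\dots,p_d\varphi$. The corresponding functions are $G_0=\rho\,\varphi(t,x,u)$ and $G_j=J_j\,\varphi(t,x,u)$. By the chain rule and (5), almost everywhere on $\Omega$,

$$
\begin{aligned}
\partial_tG_0+\sum_{j=1}^d\partial_jG_j
&=(\partial_t\rho+\operatorname{div}J)\,\varphi
+\rho\Bigl[\partial_t\varphi+u\cdot\nabla_x\varphi+\bigl(\partial_tu+(u\cdot\nabla)u\bigr)\cdot\nabla_p\varphi\Bigr]\\
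&=\rho\,(L\varphi)(t,x,u).
\end{aligned}
$$

By the lemma, the left side is integrable, with integral $0$ over $\Omega$ and integral $-\langle\beta_0,\varphi(0,\cdot,\cdot)\rangle$ over $\Omega_+$. So $L\varphi$ is integrable with respect to $\beta_t\,dt$, and (3) holds.

Finally, given a compact set $K\subset\mathbb R\times\mathbb R^{2d}$, choose $\varphi=p_k$ near $K$. Then $L\varphi=-\partial_k(V+V_B)$ on $K$. Since $\nabla V$ is bounded, $\partial_kV_B$ is integrable over $K$ with respect to $\beta_t\,dt$. The theorem is proved. ∎

## Appendix. The force is integrable without a cutoff in momentum

The theorem, like [1], controls the force where the momentum is bounded. The following complement removes this restriction. It also shows that the distributional Bohm force of quantum hydrodynamics has no part concentrated on the zeros of $\psi$.

**Proposition.** *Under the hypotheses of the theorem, the function $\rho\nabla V_B$, extended by zero outside $\Omega$, belongs to $L^1([-T,T]\times\mathbb R^d)$ for every $T>0$. Moreover,*

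$$
\rho\nabla V_B=-\frac{\varepsilon^2}{4}\nabla\Delta\rho+\varepsilon^2\operatorname{div}\bigl(\nabla\sqrt\rho\otimes\nabla\sqrt\rho\bigr)
\quad\text{in }\mathcal D'(\mathbb R^{1+d}).
$$

*Proof.* We follow the usual proof of Kato's inequality, keeping the term that is normally discarded. Fix $t$, and let $a_\eta=(\rho+\eta)^{1/2}$ with $\eta>0$. Then $a_\eta\in W^{2,1}_{\rm loc}$, $|\nabla a_\eta|\le|\nabla\psi|$, and

$$
\Delta a_\eta=\frac{\operatorname{Re}(\bar\psi\Delta\psi)}{a_\eta}
+\frac{a_\eta^2|\nabla\psi|^2-|\operatorname{Re}(\bar\psi\nabla\psi)|^2}{a_\eta^3}
\ge-|\Delta\psi|+\frac{|J|^2}{\varepsilon^2a_\eta^3}.
$$

Test against $0\le g\in C_c^\infty(\mathbb R^d)$ and let $\eta\downarrow0$ to get

$$
\int_{\{\rho>0\}} g\,|\psi|\,|u|^2\,dx\le\varepsilon^2\int\bigl(|\nabla g|\,|\nabla\psi|+g\,|\Delta\psi|\bigr)\,dx .
$$

By density and Fatou's lemma, this holds for all $0\le g\in H^1$. The choice $g=|\nabla\psi|$ gives

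$$
\int_{\{\rho>0\}}|\psi|\,|\nabla\psi|\,|u|^2\,dx\le2\varepsilon^2\|\nabla\psi\|_2\|\Delta\psi\|_2. \tag{6}
$$

Differentiating $u=\varepsilon\operatorname{Im}(\nabla\psi/\psi)$ on $\Omega$ yields

$$
\rho|\partial_tu|\le\varepsilon\bigl(|\psi|\,|\partial_t\nabla\psi|+|\partial_t\psi|\,|\nabla\psi|\bigr),
\qquad
\rho\,\partial_ju_k=\varepsilon\operatorname{Im}(\bar\psi\,\partial_j\partial_k\psi)-\tfrac12(u_j\partial_k\rho+u_k\partial_j\rho).
$$

Since $|\psi|\,|u|\le\varepsilon|\nabla\psi|$, the second formula implies

$$
\rho\,|(u\cdot\nabla)u|\le\varepsilon^2|\nabla\psi|\,|\nabla^2\psi|+2|\psi|\,|\nabla\psi|\,|u|^2 .
$$

The integrability of $\rho\nabla V_B$ now follows from (4), (5) and (6).

Next take $\varphi=\chi(t,x)\,p_k\,\theta(p/R)$ in (3), where $\chi,\theta\in C_c^\infty$ and $\theta=1$ near $0$. Let $R\to\infty$. The gradient $\nabla_p\varphi$ stays bounded and $\rho|u|^2\le\varepsilon^2|\nabla\psi|^2$, so dominated convergence gives

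$$
\partial_tJ+\operatorname{div}(\rho u\otimes u)+\rho\nabla V=-\rho\nabla V_B\quad\text{in }\mathcal D'.
$$

On the other hand, differentiating the definition of $J$ and using (1) gives the standard momentum identity

$$
\partial_tJ+\varepsilon^2\operatorname{div}\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)+\rho\nabla V=\frac{\varepsilon^2}{4}\nabla\Delta\rho .
$$

Here $\varepsilon^2\operatorname{Re}(\nabla\bar\psi\otimes\nabla\psi)=\rho u\otimes u+\varepsilon^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho$ almost everywhere. On $\Omega$ this follows from the formula for $w$ in Step 2. Outside $\Omega$ both sides vanish, because the gradient of a Sobolev function vanishes almost everywhere on its zero set. Subtracting the two momentum equations completes the proof. ∎

## References

Statement numbers for [1] and [6] refer to the arXiv versions.

[1] P. Markowich, T. Paul, C. Sparber, *On the dynamics of Bohmian measures*, Arch. Ration. Mech. Anal. 205 (2012), 1031–1054. arXiv:1011.5361.

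[2] W. Gangbo, J. Haskovec, P. Markowich, J. Sierra, *An optimal transport approach for the kinetic Bohmian equation*, Zap. Nauchn. Sem. POMI 457 (2017), 114–167. arXiv:1805.04166.

[3] E. Madelung, *Quantentheorie in hydrodynamischer Form*, Z. Phys. 40 (1927), 322–326.

[4] K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi, N. Zanghì, *On the global existence of Bohmian mechanics*, Comm. Math. Phys. 173 (1995), 647–673. arXiv:quant-ph/9503013.

[5] S. Teufel, R. Tumulka, *Simple proof for global existence of Bohmian trajectories*, Comm. Math. Phys. 258 (2005), 349–365. arXiv:math-ph/0406030.

[6] P. Markowich, T. Paul, C. Sparber, *Bohmian measures and their classical limit*, J. Funct. Anal. 259 (2010), 1542–1576. arXiv:0911.2132.

[7] I. Lacroix-Violet, A. Vasseur, *Global weak solutions to the compressible quantum Navier–Stokes equation and its semi-classical limit*, J. Math. Pures Appl. 114 (2018), 191–210. arXiv:1607.06646.

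[8] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[9] W. P. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
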